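\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newcommand{\dist}{\mathrm{dist}}

\title{Distributed Minimum Spanning Tree and Partwise Aggregation\\ with Logarithmic Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin and Goldenfeld recently showed that the minimum spanning tree (MST) and partwise aggregation problems can be solved deterministically in the CONGEST model with $O(\log^2 n)$ bits of memory per vertex, in $O((D+\sqrt n)\log^2 n\log^* n)$ rounds and with $O(m\log n+n\log^2 n\log^* n)$ messages. We reduce the memory to $O(\log n)$ bits, the size of a single message, and improve the other two bounds at the same time. With this memory and $O(m+n\log n)$ messages, we solve partwise aggregation in $O(D+\sqrt n)$ rounds and MST in $O(D\log n+\sqrt n)$ rounds. With the same memory and $\tilde O(m)$ messages, we solve MST in $O(D+\sqrt{n\log\log n})$ rounds. All the algorithms are deterministic.
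\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

Consider a network with $n$ vertices, $m$ edges and hop-diameter $D$. The algorithm of Gallager, Humblet and Spira \cite{GHS} finds its minimum spanning tree (MST) with $O(m+n\log n)$ messages, in $O(n\log n)$ rounds. Kutten and Peleg \cite{KP} need only $O(D+\sqrt n\log^*n)$ rounds, but send $O(m+n^{3/2})$ messages. The lower bounds are $\tilde\Omega(D+\sqrt n)$ rounds \cite{PR} and $\Omega(m)$ messages \cite{AGPV,KPPRT}. The algorithms of \cite{PRS,E17,HHW} meet both up to polylogarithmic factors.

Elkin and Goldenfeld \cite{EG} observed that all these fast algorithms may store about $\sqrt n$ words at one vertex. They gave an algorithm that remains near-optimal in time and messages while storing only $O(\log^2n)$ bits per vertex. It also solves the minimum spanning forest (MSF) and partwise aggregation (PWA) problems. Its memory still exceeds the size of an identifier by a logarithmic factor, and it is slower than the algorithm of \cite{E17}. This raises the following question.

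\medskip\noindent\textbf{Open problem:} \emph{Can MST and PWA be solved with $O(\log n)$ bits per vertex, in $O(D+\sqrt n)$ rounds and with $O(m+n\log n)$ messages?}
\medskip

We give three deterministic algorithms that use $O(\log n)$ bits per vertex, including the output. Table~\ref{tbl} lists their bounds.

\begin{table}[h]
\centering\small
\caption{Deterministic algorithms. Memory is measured in bits per vertex.}\label{tbl}
\begin{tabular}{lllll}
\toprule
Reference & Problem & Time & Messages & Memory\\
\midrule
\cite{KP} & MST & $O(D+\sqrt n\log^*n)$ & $O(m+n^{3/2})$ & $\tilde O(\sqrt n)$\\
\cite{E17} & MST & $O((D+\sqrt n)\log n)$ & $O(m\log n+n\log n\log^*n)$ & $\tilde O(\sqrt n)$\\
\cite{EG} & MSF, PWA & $O((D+\sqrt n)\log^2n\log^*n)$ & $O(m\log n+n\log^2n\log^*n)$ & $O(\log^2n)$\\
\midrule
Thm.~\ref{t:pwa} & PWA & $O(D+\sqrt n)$ & $O(m+n\log n)$ & $O(\log n)$\\
Thm.~\ref{t:mst} & MSF & $O(D\log n+\sqrt n)$ & $O(m+n\log n)$ & $O(\log n)$\\
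Thm.~\ref{t:fast} & MSF & $O(D+\sqrt{n\log\log n})$ & $\tilde O(m)$ & $O(\log n)$\\
\bottomrule
\end{tabular}
\end{table}

Theorems~\ref{t:pwa} and~\ref{t:mst} improve the main theorem of \cite{EG} in all three measures. They answer the question affirmatively for PWA, and for MST whenever $D=O(\sqrt n/\log n)$. The term $\sqrt n$ cannot be lowered for deterministic algorithms, even with unbounded memory (Appendix~\ref{a:lb}). The message bound is optimal when $m\ge n\log n$.

For MST with larger $D$ we do not obtain all three bounds together. Theorem~\ref{t:fast} recovers the time bound, at the cost of a polylogarithmic factor in messages, once $D\ge\sqrt{n\log\log n}$. Thus logarithmic memory suffices for $O(D+\sqrt n)$ rounds outside the window $\sqrt n/\log n<D<\sqrt{n\log\log n}$. Inside the window the loss is at most $O(\sqrt{\log\log n})$.

As in \cite{E17,EG}, we start by growing a BFS tree from a root in $O(D)$ rounds with $O(m)$ messages. If no root is given, one can be elected with $O(\log n)$ bits, $O(D\log n)$ rounds and $O(m\log n)$ messages (Appendix~\ref{a:le}). Even with this cost added, Theorems~\ref{t:pwa} and~\ref{t:mst} improve on \cite{EG}.

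\subsection{Related Work}

\subsubsection{Memory Complexity}
Korman, Kutten and Masuzawa \cite{KKM} construct an MST with $O(\log n)$ bits in $O(n)$ rounds. Our first stage follows their approach of activating only small fragments. From \cite{EG} we take the time-slotted upcast. Ben Basat et al.\ \cite{BB} study bounded memory for other CONGEST problems, such as clique listing.

\subsubsection{Additional Related Work}
Running Bor\r{u}vka phases over a BFS tree, on base fragments whose size depends on $D$, is the scheme of \cite{PRS,E17}. Computing connectivity by streaming edges through an array of relabeling cells is a systolic technique; see Savage \cite{Sav}. Neighborhood covers were used to discard non-MST edges by Elkin \cite{E06}, and deterministically by Ghaffari and Portmann \cite{GP}. Deterministic padded partitions of strong diameter are due to Rozho\v{n}, Elkin, Grunau and Haeupler \cite{REGH}, who build on \cite{MPX,RG}. We prove a version of their result in order to control its memory. Repeatedly replacing groups of edges by their spanning forests is the filtering method of \cite{LMSV}. For recent results in the model where vertices know their neighbors' identifiers, see \cite{IKM}.

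\subsection{Technical Overview}

The algorithm of \cite{EG} needs $O(\log^2n)$ bits for two reasons: it uses routing labels of this length, and a vertex may record one MST edge in each phase. We use no routing labels. A vertex calculates when a message bound for its subtree will reach its parent, and asks for it at that moment. Recorded edges are redistributed after each phase, so that no vertex keeps more than two.

To avoid a $\sqrt n\log n$ term in the running time, we cut the $O(\sqrt n)$ base fragments into pieces of length about $D+\sqrt n/\log n$. There may then be $\sqrt n\log n$ pieces. Informing each of them separately in every phase is too slow, and informing the whole network takes too many messages. Instead, every piece gets a \emph{proxy} in a small subtree of the BFS tree, called the \emph{hub}. The root broadcasts the list of merges over the hub only, and each proxy updates the name of its piece as the list goes by. The lists shrink geometrically from phase to phase. The root cannot store a list, so it is computed on an array of vertices.

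To remove the factor $\log n$ from $D$, we first run this algorithm in clusters of small radius. This leaves a subgraph of large girth, which has few edges between base fragments. These edges then climb the BFS tree, and are filtered wherever many of them meet. A potential function shows that the time spent climbing and the time spent filtering only add up.

\subsection{Structure of the Paper}
Section~\ref{s:pre} defines the model and the basic procedures. Section~\ref{s:hub} describes the hub and the array. Section~\ref{s:base} builds the base fragments and solves PWA. Sections~\ref{s:mst} and~\ref{s:fast} present the two MST algorithms. The appendices treat leader election and the lower bound.

\section{Preliminaries}\label{s:pre}

\subsection{The Computational Model}

We work in the synchronous CONGEST model on a connected graph $G=(V,E)$. A \emph{word} has $O(\log n)$ bits, and can hold an identifier, a weight or a message. The read-only input of a vertex consists of its identifier and the weights at its ports. It does not know its neighbors' identifiers. Its writable memory has $O(1)$ words, which include its workspace and its output.

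A vertex may read the messages of round $t$ from its port buffers, repeatedly, while it composes its messages for round $t+1$. The buffers are then erased. This is more restrictive than the model of \cite{EG}, where a message stays until it is overwritten. In particular, a vertex cannot remember its children in a tree.

A designated root builds a BFS tree $T$ by flooding. By a convergecast in which each vertex counts its children, the root learns $n$, the depth $d\le D$ of $T$, and the identifier length $b=O(\log n)$. It floods these values together with a starting time. This takes $O(D)$ rounds and $O(m)$ messages. Each vertex $v$ keeps them, along with its parent port, its depth $d(v)$ and a round counter.

Every later procedure is given a duration computed from parameters known to all participants. \emph{All procedures are deterministic and use $O(1)$ words per vertex}; we do not repeat this in the claims. Logarithms are binary, and $n$ is assumed to exceed a suitable constant.

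\subsection{The MSF and Partwise Aggregation Problems}

In the MSF problem we seek a minimum spanning forest of a subgraph $H=(V,E_H)$ of $G$. We assume only that the endpoints of an edge can decide whether it lies in $H$ by one exchange of messages. This covers the input format of \cite{EG}, where one endpoint holds a read-only mark. As there, each output edge must be recorded by one of its endpoints. MST is the case $H=G$.

A forest is \emph{safe} if some MSF of $H$ contains it. Its trees are \emph{fragments}. A fragment is \emph{complete} if no edge of $H$ leaves it.

In the PWA problem $V$ is partitioned into connected parts. Each vertex holds the identifier of its part and a value, and must learn the aggregate of the values in its part. The operation is commutative and associative, acts on words, and is computable in $O(\log n)$ space.

\subsection{Communication over Trees}

An \emph{item} is an object stored at a vertex, called its \emph{home}.

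\begin{Claim}\label{c:tree}
Consider a rooted tree on $n'$ vertices, each knowing its parent port, its depth, and a bound $d$ on the depth of the tree.
\begin{enumerate}
\item \emph{(Numbering.)} If every vertex is home to $O(1)$ items, the items can be numbered in preorder in $O(d)$ rounds with $O(n')$ messages. Each vertex $v$ learns the interval $I(v)$ of the numbers in its subtree. Its own items come first in $I(v)$.
\item \emph{(Upcast \cite{EG}.)} Suppose that vertices contribute values to slots $1,\dots,s$. The aggregates of the slots can be delivered to the root, one after another, in $O(d+s)$ rounds. The number of messages is at most $sn'$, and at most $d$ per contribution.
\item \emph{(Broadcast.)} The root can stream $s$ words past all vertices in $O(d+s)$ rounds with $O(sn')$ messages.
\end{enumerate}
\end{Claim}

\begin{proof}
(1) Subtree counts are summed level by level, bottom-up. Then, top-down, the children of a vertex resend their counts in the same round. The vertex scans its ports and answers each child with a prefix sum.

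(2) In round $i+d-d(v)$, vertex $v$ sends its parent the aggregate of its own contribution to slot $i$ and the values that have just arrived. It stays silent if there are none.

(3) Vertex $v$ sends a request to its parent in round $i+d(v)-1$. By induction on depth, the parent holds word $i$ at the end of this round. It answers all requests in the next round.
\end{proof}

We also use Euler tours. Each vertex $v$ of a rooted tree simulates two \emph{cells}, $v^-$ and $v^+$. The \emph{tour} of its subtree is the path consisting of $v^-$, the tours of its children's subtrees in port order, and $v^+$.

To set up the tour, all vertices signal their parents simultaneously. A parent remembers its first and last child, and tells every child the ports of the preceding and following child. This takes two rounds and $O(n')$ messages, whatever the depth. A message between siblings carries the appropriate port, and the parent relays it directly from its buffer. Hence the path of cells is simulated with constant overhead in time and messages. A token walking along a stretch of $\ell$ cells can aggregate or distribute a value in $O(\ell)$ rounds with $O(\ell)$ messages.

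\subsection{Finding and Recording Edges}

Suppose that a forest grows over time. In a \emph{search}, each of some vertices finds a lightest incident edge of $H$ that leaves its fragment, if there is one. We require that vertices hold labels, and that an $H$-neighbor of a searching vertex has the same label exactly when it lies in the same fragment.

\begin{Claim}\label{c:search}
A search takes $O(\log n)$ rounds. Any $O(\log n)$ searches take $O(m+n\log n)$ messages in total.
\end{Claim}

\begin{proof}
A vertex orders its edges by (weight, port). It can compute the rank of an edge by counting. As in \cite{GHS}, rejected edges are not tested again: a pointer marks a prefix of edges known to be internal or outside $H$.

In attempt $j=0,1,\dots$ the vertex probes the next $2^j$ edges, or all that remain. If one of them is outgoing, it takes the first such edge and stops. Otherwise it moves the pointer past them. A search that advances the pointer by $a$ makes at most $2a+1$ probes, and the pointer of $v$ advances by at most $\deg(v)$ overall.
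\end{proof}

In Section~\ref{s:fast} ties must be broken consistently. There we use the \emph{strict mode}, in which edges are compared by the key (weight, smaller endpoint identifier, larger endpoint identifier). A search then probes all edges and costs $O(m)$ messages. Elsewhere ties are arbitrary, which the next claim permits.

\begin{Claim}\label{c:safe}
Let some fragments of a safe forest each choose a lightest outgoing edge, directed away from the chooser. If these edges form no directed cycle on the fragments, then adding them gives a safe forest.
\end{Claim}

\begin{proof}
Add the edge chosen by a fragment before all edges directed into that fragment. When its edge is added, the fragment is still a tree of the current forest, so the cut rule applies.
\end{proof}

The following is the peeling procedure of Barenboim and Elkin \cite{BE}.

\begin{Claim}\label{c:peel}
Let $\alpha\in\{1,2\}$, and let $S\subseteq E$ have at most $\alpha s$ edges on any $s$ vertices. Suppose that $S$ is recorded with $O(1)$ edges per vertex. In $O(\log n)$ rounds and with $O(n)$ messages, it can be recorded with at most $2\alpha$ edges per vertex.
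\end{Claim}

\begin{proof}
Initially all edges of $S$ are \emph{loose}. In each iteration a signal is sent over every loose edge. A vertex with at most $2\alpha$ incident loose edges takes them all, and they cease to be loose. If both endpoints take an edge, its previous holder keeps it. A vertex takes edges only once.

If there are $x$ loose edges, then at most $2x/(2\alpha+1)$ vertices have more than $2\alpha$ of them. So at most $2\alpha x/(2\alpha+1)$ edges stay loose. The iteration costs $O(x)$ messages.
\end{proof}

\section{Performing Broadcast and Renaming through a Hub}\label{s:hub}

\subsection{Assigning Proxies}

\begin{Claim}\label{c:hub}
Let $T$ hold $P$ items, at most $c=O(1)$ per home, and let $h\ge1$. In $O(d)$ rounds and with $O(n)$ messages, each item can be assigned a \emph{proxy}, which is its home or an ancestor of its home, with the following properties.
\begin{enumerate}
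\item Every vertex is the proxy of at most $c$ items.
\item The \emph{hub}, consisting of the root and its paths to all proxies, has at most $P+(P/h+1)(d+1)$ vertices. If $P<h$, it has at most $P+1$ vertices. Each vertex knows whether it is in the hub.
\item One word per item can be moved from the homes to the proxies, or back, in $O(d+h)$ rounds with $O(Pd)$ messages.
\end{enumerate}
\end{Claim}

\begin{proof}
Proceeding bottom-up, every vertex adds the number of its own items to the counts reported by its children. If the sum is at least $h$, or the vertex is the root, it becomes a \emph{top} and reports $0$. Otherwise it reports the sum. There are at most $P/h+1$ tops. If $P<h$, the root is the only one. A top is the proxy of its own items.

Deleting the tops leaves trees with fewer than $h$ items each. Number the items of each such tree by Claim~\ref{c:tree}(1). Proceeding top-down in the tree, vertex $v$ becomes the proxy of the $c$ smallest items of $I(v)$ not taken by its ancestors, or of all of them if fewer remain. By induction, the items of $I(v)$ taken by proper ancestors form a prefix $J(v)$ of $I(v)$. So $v$ needs only one number from its parent, namely the largest number taken so far. The items with home $v$ come first in $I(v)$, so each of them is taken by $v$ or by an ancestor. This proves (1).

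If $v$ takes nothing, then $J(v)=I(v)$, and no descendant of $v$ in its tree takes anything. Hence the path from a proxy to the nearest top above it passes only through proxies. The hub is therefore covered by the proxies and the paths from the tops to the root. Membership is found by a convergecast of one bit. This proves (2).

Item $i$ must cross the edge above $v$ exactly when $i\in J(v)$. Going up, it does so in round $i+d-d(v)$. Going down, it does so in round $i+d(v)$, in answer to a request sent by $v$ one round earlier. In both schedules a word that has started never waits, and a vertex relays at most one word per round. Since $i<h$, (3) follows.
\end{proof}

When $h\ge d$, the hub has $O(P+d)$ vertices. A stream of $s$ words then reaches all proxies in $O(d+s)$ rounds with $O(s(P+d))$ messages.

\subsection{The Renaming Array}

For integers $a>a'\ge0$, the \emph{rule} $(a,a')$ is the map
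\[
x\mapsto\begin{cases}x&\text{if }x<a,\\ a'&\text{if }x=a,\\ x-1&\text{if }x>a.\end{cases}
\]
For $K\ge a$ it maps $\{0,\dots,K\}$ onto $\{0,\dots,K-1\}$. It fixes $0$, and identifies only $a$ and $a'$.

The \emph{renaming array} is a path of $s$ cells, initially empty. At most $s$ pairs of \emph{names} from $\{0,\dots,K\}$ enter at its first cell, at most one per step, and advance one cell per step. Each pair carries a one-word tag. An occupied cell applies its rule to both names of a passing pair. A pair that reaches an empty cell as $(x,y)$ is dropped if $x=y$. Otherwise it is \emph{accepted}, and the cell stores its tag and the rule $(\max\{x,y\},\min\{x,y\})$. At the end, all rules are shifted back and leave through the first cell, in order.

\begin{Claim}\label{c:array}
The array uses $O(s)$ rounds, and $O(s)$ messages per pair. View the pairs as edges on $\{0,\dots,K\}$. A pair is accepted if and only if the earlier pairs do not connect its endpoints. If $p$ pairs are accepted, then the composition of their rules maps $\{0,\dots,K\}$ onto $\{0,\dots,K-p\}$ and fixes $0$. Two names have the same image if and only if they are connected.
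\end{Claim}

\begin{proof}
Use induction on the pairs. Pairs do not overtake one another, so each passes through exactly the rules created by earlier pairs, in order. Its names therefore coincide at the first empty cell exactly when its endpoints are already connected. Otherwise the new rule identifies just the two components that the pair joins. Each pair and each rule travels at most $s$ cells.
\end{proof}

\section{Building and Cutting the Base Fragments}\label{s:base}

\subsection{Growing the Fragments}

\begin{Claim}\label{c:grow}
Let $\log^2n\le k\le n^{O(1)}$. In $O(k)$ rounds one can construct a safe rooted forest on $V$ in which every fragment with fewer than $k$ vertices is complete. Each vertex learns whether its fragment is \emph{large}, meaning that it has at least $k$ vertices. The procedure uses $O(\log n)$ searches and $O(n\log n)$ further messages.
\end{Claim}

\begin{proof}
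Start from single vertices, and run phases $i=0,\dots,\lceil\log k\rceil-1$. Before phase $i$, every incomplete fragment has at least $2^i$ vertices. The phase has three steps.
\begin{enumerate}
\item The tours are rebuilt. Each root sends a token along its tour for at most $2^{i+2}$ steps, and so learns whether the fragment has fewer than $2^{i+1}$ vertices. Such a fragment is \emph{active}, and its vertices are labeled with the identifier of its root. All other vertices have the label $\bot$.
\item The vertices of active fragments search. Each incomplete active fragment $F$ selects a lightest outgoing edge $e_F$. The fragment at the other end is its \emph{target}. Labels are exchanged over $e_F$. The fragment $F$ \emph{waits} if its target is active and has a smaller label, and in addition $F$ is the target of a fragment with a smaller label. Otherwise $F$ \emph{hooks}.
\item A hooking fragment $F$ reverses the parent pointers between its endpoint of $e_F$ and its root. That endpoint then takes $e_F$ as its parent edge.
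\end{enumerate}
On any cycle of targets, the fragment with the largest label waits. So the new forest is rooted, and it is safe by Claim~\ref{c:safe}. A waiting fragment is the target of a fragment with a smaller label, and that fragment hooks. Hence every incomplete active fragment merges with another incomplete fragment, which gives the size bound for the next phase.

Apart from the search, phase $i$ takes $O(2^i)$ rounds and $O(n)$ messages. The total time is $O(k+\log^2n)$. A final token, limited to $2k$ steps, identifies the fragments that are not large.
\end{proof}

\subsection{Cutting the Tours into Blocks}

Large fragments may be very deep, so we cut their tours into short stretches.

\begin{Claim}\label{c:cut}
Let the tours of the large fragments have $N$ cells in total. In $O(k+d)$ rounds and with $O(n\log n)$ messages, they can be cut into $O(N/k)$ \emph{blocks} of at most $16k$ consecutive cells.
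\end{Claim}

\begin{proof}
Let $t=\log^*n$ and $j=\lfloor\log(k/t)\rfloor$. Distances are measured along the tours, and each cell derives a unique identifier from its vertex.

\emph{Step 1: markers.} Let $M_0$ be the set of all cells. Join two consecutive members of $M_i$ if their distance is less than $2^{i+1}$. Let $M_{i+1}$ be a maximal independent set of the resulting paths. By induction, the members of $M_i$ are at distance at least $2^i$ from one another, and every cell is at distance less than $2^{i+1}$ from $M_i$.

One exchange between joined members of $M_i$ takes $O(2^i)$ rounds and $O(N)$ messages. We color the paths by the method of Cole and Vishkin \cite{CV}. One exchange gives a proper coloring with $O(\log n)$ colors, and $O(t)$ exchanges give one with six colors. We then go through the colors in order. A cell joins the independent set unless a neighbor has already joined, and sends messages only when it joins. This sweep costs $O(N)$ messages in total.

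While $2^i\le k/\log n$, we use $O(\log n)$ colors, for $O(2^i\log n)$ rounds and $O(N)$ messages per level. On the remaining $O(\log\log n)$ levels we use six colors, for $O(2^it)$ rounds and $O(Nt)$ messages per level. Reaching $M_j$ thus takes $O(k)$ rounds and $O(N\log n)$ messages.

Call the members of $M_j$ \emph{markers}. Each tour has at least $2k$ cells, so there are $O(Nt/k)$ markers. The gaps between consecutive markers, and at the ends of a tour, are shorter than $4k/t$.

\emph{Step 2: short colors.} In $t$ exchanges, a marker can see the colors of its next $t$ markers one at a time. This takes $O(k)$ rounds and $O(Nt)$ messages. Starting from the identifiers, we keep the colors of markers at most $t$ positions apart distinct, and shorten them as in \cite{GPS}.

The new color of a marker $x$ has $t$ fields. Field $s$ holds an index at which the old colors of $x$ and its $s$th successor differ, together with the bit of $x$ at that index. If there is no such successor, the first index is used. Field $s$ of $x$ then differs from field $s$ of its $s$th successor, as required.

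This reduces the length of a color from $L$ bits to $t(\lceil\log L\rceil+1)$ bits. After three iterations, $L=O(t\log\log\log\log n)=o(\log\log\log n)$. Each marker now stores the colors of the $t$ markers on either side of it, in one word. Moreover, the set of $2^L$ colors has only $(2^L)!=O(\log n)$ linear orders.

\emph{Step 3: cuts.} We select local minima, as in winnowing \cite{SWA}. A linear order on the colors \emph{selects} a marker if the marker has $t$ successors and its color is smaller than those of the next $t$ markers, or if the same holds for its predecessors. Among any $2t+1$ consecutive markers, one with the smallest color is selected.

Any $t+1$ consecutive markers have distinct colors, so a uniformly random order selects a given marker with probability at most $2/(t+1)$. Hence some order selects $O(N/k)$ markers. We find one by an upcast over $T$ with a slot for each order. A marker computes its contribution when the slot arrives, and the root remembers only the best order so far. The root then broadcasts that order. This takes $O(d+\log n)$ rounds and $O(n\log n)$ messages.

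Finally, cut before every selected marker. A block contains at most $2t+1$ markers, and so at most $(2t+2)\cdot4k/t\le16k$ cells.
\end{proof}

\subsection{Solving Partwise Aggregation}

Let $H$ consist of the edges inside parts, all of the same weight. Apply Claims~\ref{c:grow} and~\ref{c:cut} with $k=d+\lceil\sqrt n+\log^2n\rceil$. A fragment that is not large is a whole part, and it aggregates along its tour.

The other parts are unions of large fragments, which have $K=O(n/k)$ blocks in all. Each block aggregates the values of the vertices $v$ whose cell $v^-$ it contains. Regard the block as an item at its first cell, and build a hub with parameter $k$. Each block sends its part identifier to its proxy.

Number the blocks. Each upcasts the pair (part identifier, aggregate) in its own slot, and the root forwards the arriving pairs over the hub. A proxy combines the passing values that carry its part identifier. It returns the result to its block, which distributes it. These steps take $O(k+K)=O(k)$ rounds and $O(n+K(K+d))=O(n)$ messages. Together with Claim~\ref{c:search}, this proves the following.

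\begin{theorem}\label{t:pwa}
PWA can be solved deterministically in $O(D+\sqrt n)$ rounds, with $O(m+n\log n)$ messages and $O(\log n)$ bits per vertex. Every further aggregation on the same partition takes $O(D+\sqrt n)$ rounds and $O(n)$ messages.
\end{theorem}

\section{Constructing MST via the Hub}\label{s:mst}

\subsection{Setting Up Pieces and Names}\label{s:names}

Let $\nu\le n$ be a known upper bound on the number of non-isolated vertices of $H$. A value below $n$ will be needed only in Section~\ref{s:fast}. Fix an integer $k\ge d+\sqrt\nu+\log^2n$, and let $h=d+\lceil k/\log n\rceil$.

Apply Claims~\ref{c:grow} and~\ref{c:cut}. This gives $K=O(\nu/k)$ blocks. We number them and announce $K$. If $K=0$ we are done. Otherwise, a token cuts each block into \emph{pieces} of $h$ cells, the last possibly shorter. There are $P\le K+2\nu/h=O(\nu/h)$ pieces. Regard each piece as an item at its first cell, and build a hub with parameter $h$. The tours, the pieces and the hub stay fixed from now on.

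Each piece has a name, known to all its cells. Initially this is the number of its block. Vertices outside the large fragments have name $0$.

Names change through the following procedure, $\textsc{Merge}(s)$. Here $s\le K$ is a known upper bound on the names in use. A piece with name $x\ne0$ may make one \emph{offer}, consisting of a weight and a pair $(x,y)$. The offer is tagged with the identifier of the piece's first cell.
\begin{enumerate}
\item Every piece sends its name and its tag to its proxy.
\item The offers are upcast over $T$. Offers from name $x$ use slot $x$, and a lightest one wins.
\item The root feeds the winning pairs into a renaming array on the first $s$ cells of the tour of $T$.
\item The root broadcasts the tagged rules over the hub as they leave the array. A proxy applies each rule to the name it holds, and notes whether its tag appears.
\item Each proxy tells its piece the new name and whether its offer was accepted. A token informs the cells of the piece.
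\end{enumerate}

\begin{Claim}\label{c:merge}
$\textsc{Merge}(s)$ takes $O(h+s)$ rounds and $O(n+sP)$ messages.
\end{Claim}

\begin{proof}
By Claims~\ref{c:tree}, \ref{c:hub} and~\ref{c:array}, the time is $O(d+h+s)$ and the number of messages is $O(n+Pd+s^2+s(P+d))$. Each of $Pd$, $s^2$ and $sd$ is $O(\nu)$.
\end{proof}

To finish the setup we call $\textsc{Merge}(K)$ once. In every block that does not begin a tour, the first piece offers its own name paired with the name of the preceding cell. Each slot has at most one offer. By Claim~\ref{c:array}, all cells of a large fragment now share a name, and these fragments have distinct names $1,\dots,K'$ for some $K'\le K$. The whole setup takes $O(k)$ rounds.

\subsection{Carrying out a Single Phase}

We run phases $j=0,\dots,\lfloor\log K\rfloor$. Let $s_j=\lfloor K/2^j\rfloor$. The following invariant holds before phase $j$.

\begin{quote}
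A safe forest is recorded with at most two edges per vertex. Some of its fragments have the distinct names $1,\dots,K'$, where $K'\le s_j$. All other fragments have name $0$ and are complete.
\end{quote}

For $j=0$ the recorded edges are the parent edges from Claim~\ref{c:grow}.

In phase $j$, the vertices with nonzero names search, using names as labels. A piece with name $x\neq0$ considers the edges found by those vertices $v$ whose cell $v^-$ it contains. It offers a lightest one, with the pair $(x,y)$ where $y$ is the name of the other endpoint. If no edge was found, it offers $(x,0)$ with weight $\infty$. We call $\textsc{Merge}(s_j)$. For each accepted offer of finite weight, the vertex that found the edge records it. Finally we apply Claim~\ref{c:peel} with $\alpha=1$.

\begin{Claim}
A phase preserves the invariant.
\end{Claim}

\begin{proof}
The winning pairs form a directed graph in which every nonzero name has one outgoing arc, and $0$ has none. A complete fragment with a nonzero name points to $0$. An incomplete fragment points, along a lightest outgoing edge, to another incomplete fragment.

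By Claim~\ref{c:array}, the accepted arcs form a spanning forest of this graph. So the enlarged forest is safe by Claim~\ref{c:safe}. The component of $0$ contains only complete fragments. Every other component contains at least two names, and corresponds to exactly one new fragment. By Claim~\ref{c:array} again, these fragments receive the names $1,\dots,K''$, where $K''\le\lfloor K'/2\rfloor\le s_{j+1}$.
\end{proof}

After the last phase all names are $0$, so the recorded forest is an MSF.

\subsection{Analysis of Complexity}

\begin{Claim}\label{c:msf}
Given a rooted spanning tree of depth at most $d$, an MSF of $H$ can be found in $O(d\log n+\sqrt\nu+\log^2n)$ rounds. The number of messages is $O(m+n\log n)$, or $O(m\log n)$ in the strict mode.
\end{Claim}

\begin{proof}
Take $k=d+\lceil\sqrt\nu+\log^2n\rceil$. The setup takes $O(k)$ rounds, and phase $j$ takes $O(h+s_j+\log n)$ rounds. Since $\sum_js_j\le2K=O(k)$, the total is $O(k+h\log n+\log^2n)=O(d\log n+k)$.

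There are $O(\log n)$ searches in all. By Claim~\ref{c:merge}, the remaining steps use $O(n\log n+KP)$ messages, and
\[
KP=O\Big(\frac{\nu}{k}\cdot\frac{\nu\log n}{k}\Big)=O(\nu\log n).\qedhere
\]
\end{proof}

Between phases, a vertex holds the global parameters, its links in two tours, its search pointer, its name, $O(1)$ words describing the pieces and the hub, and two recorded edges. All other space is reused. Taking $\nu=n$ gives our main result.

\begin{theorem}\label{t:mst}
The MST and MSF problems can be solved deterministically in $O(D\log n+\sqrt n)$ rounds, with $O(m+n\log n)$ messages and $O(\log n)$ bits per vertex. Every vertex records at most two edges of the output.
\end{theorem}

\section{Reducing the Dependence on the Diameter}\label{s:fast}

Throughout this section we use the strict mode, so every subgraph has a unique MSF.

\subsection{Computing Padded Partitions}

Let $B(v,g)$ be the ball of radius $g$ around $v$ in $G$. A vertex $v$ is \emph{$g$-padded} in a partition of $V$ if its class contains $B(v,g)$. The next claim is a small-memory version of the padded partitions of \cite{REGH}. It combines the head starts of \cite{MPX} with the bit-by-bit separation of \cite{RG}.

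\begin{Claim}\label{c:pad}
Let $W\subseteq V$ and $1\le g\le n^{O(1)}$. In $O(g\log^6n)$ rounds and with $O(m\log^3n)$ messages, $V$ can be partitioned into clusters so that at least half of the vertices of $W$ are $g$-padded. Each cluster has a rooted spanning tree of depth $O(g\log^3n)$.
\end{Claim}

\begin{proof}
There is one level for each of the $b$ identifier bits. After level $i$ each vertex holds an $i$-bit string, and vertices with the same string form a \emph{zone}. Some vertices are \emph{centers}, and some vertices of $W$ are \emph{good}. For a suitable $\Delta=O(g\log^2n)$ we maintain three properties.
\begin{enumerate}
\item[(a)] The string of a center is a prefix of its identifier.
\item[(b)] Every vertex has a path of length at most $i\Delta$, inside its zone, to a center.
\item[(c)] Good vertices are $g$-padded in the partition into zones. At most $i|W|/(2b)$ vertices of $W$ are not good.
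\end{enumerate}
Initially all vertices are centers and all of $W$ is good. We describe level $i+1$. Below, $\dist$ denotes distance in the subgraph induced by a zone.

Given head starts $\delta_q\in[0,\Delta]$, \emph{assign} each vertex $v$ to the center $q$ minimizing $\dist(q,v)-\delta_q$, with ties broken by identifier. All vertices on a shortest path from $q$ to $v$ are then assigned to $q$ as well, and by (b) this path has length at most $(i+1)\Delta$. The assignment and its trees are found by a flood inside each zone. Center $q$ starts at time $\Delta-\delta_q$, and each vertex forwards only the first identifier to reach it, the smallest in case of a tie. This takes $O(b\Delta)$ rounds and $O(m)$ messages.

Color the centers red or blue by bit $i+1$ of their identifiers. Blue centers have head start $0$. Red centers begin with head start $\lambda=2g+1$, and are \emph{growing}. We repeat the following step.

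Compute the assignment. Each good vertex that is assigned to a red center for the first time in this level is \emph{credited} to that center. A growing center counts its $a'$ new credits by a convergecast, and compares them with its $a$ earlier credits. If $a'>a/(2b)$, it increases its head start by $2\lambda$. Otherwise it stops growing, and tells those $a'$ vertices that they are no longer good.

After a center stops, the set assigned to it can only shrink, so it gets no more credits. While it continues, its credit is positive and grows by a factor of more than $1+1/(2b)$ per step. Hence all centers stop within $O(b\log n)$ steps, which determines $\Delta$. Each vertex is credited at most once, so at most $|W|/(2b)$ vertices cease to be good.

Now decrease every red head start by $\lambda$, and compute the assignment once more. Each vertex appends the bit of its center to its string. Centers not assigned to themselves are discarded. Properties (a) and (b) follow.

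For (c), consider the final head starts, and put
\[
\phi(v)=\min_{q\text{ red}}\big(\dist(q,v)-\delta_q\big)-\min_{q\text{ blue}}\dist(q,v),
\]
allowing the values $\pm\infty$. Let $v$ still be good. If it was never credited, it was assigned to a blue center in the last step, so $\phi(v)\ge\lambda$. If it was credited, its center later gained at least $2\lambda$ and lost $\lambda$, so $\phi(v)\le-\lambda$. The ball $B(v,g)$ lies in the old zone of $v$, and on this ball each of the two minima differs from its value at $v$ by at most $g$. Since $\lambda>2g$, the function $\phi$ is nonzero and has constant sign on the ball. So the whole ball appends the same bit.

After level $b$, properties (a) and (b) show that every zone has exactly one center. The zones are the clusters, and the last flood gives their trees. There were $O(\log^3n)$ steps in all. A vertex stores only its string, head start, credit, current center, parent, depth and a few flags.
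\end{proof}

\subsection{Eliminating Short Cycles}

Alon, Hoory and Linial \cite{AHL} proved that a graph with average degree $\delta\ge2$ and girth at least $2g+1$ has at least $1+\delta\sum_{i<g}(\delta-1)^i\ge(\delta-1)^g$ vertices. Consequently, if $g\ge\log n$, then a graph on $s\le n$ vertices with girth greater than $2g$ has at most
\begin{equation}\label{e:moore}
\frac s2\big(1+n^{1/g}\big)\le s\Big(1+\frac{\log n}{2g}\Big)
\end{equation}
edges.

\begin{Claim}\label{c:girth}
Let $\log n\le g\le n^{O(1)}$. In $O(g\log^7n+\sqrt n)$ rounds and with $O(m\log^4n)$ messages, one can find a subgraph $S$ of $H$ that contains the MSF of $H$ and has girth greater than $2g$. It is recorded with at most four edges per vertex.
\end{Claim}

\begin{proof}
Let $W_1=V$. In iteration $i=1,\dots,\lfloor\log n\rfloor+1$, apply Claim~\ref{c:pad} to $W_i$ with radius $2g$. A flood of depth $2g$ from the cluster boundaries tells each vertex whether it is $g$-padded and whether it is $2g$-padded. Let $W_{i+1}$ consist of the vertices of $W_i$ that are not $2g$-padded. Then $|W_i|\le n/2^{i-1}$, and the final set is empty.

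A vertex \emph{settles} in the first iteration in which it is $g$-padded. If $v$ settles in iteration $i$ in a cluster $C$, then
\begin{equation}\label{e:ball}
B(v,g)\subseteq C\cap W_i.
\end{equation}
Indeed, a vertex of $B(v,g)\setminus W_i$ was $2g$-padded in an earlier iteration, and $v$ would have been $g$-padded in that iteration.

An edge of $H$ is \emph{examined} in the first iteration in which one of its endpoints settles. In iteration $i$, every cluster $C$ computes the MSF of $H[C\cap W_i]$ by Claim~\ref{c:msf}, using its own tree in place of $T$. It takes $\nu=|C\cap W_i|$ and keeps the global $n$ inside logarithms. Probes from other clusters are rejected on arrival. The edges of these forests that are examined in iteration $i$ are added to $S$.

By \eqref{e:ball}, an examined edge lies in some $H[C\cap W_i]$. If it belongs to the MSF of $H$, it belongs to the MSF of this subgraph, and so it enters $S$. Now consider a cycle of $H$ of length at most $2g$, with heaviest edge $e$. When $e$ is examined, the cycle lies in $B(v,g)$ for a settling endpoint $v$ of $e$. By \eqref{e:ball} and the cycle rule, $e$ does not enter $S$. So $S$ has girth greater than $2g$. By \eqref{e:moore}, we can apply Claim~\ref{c:peel} with $\alpha=2$ after each iteration.

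Iteration $i$ takes $O(g\log^6n+\sqrt{n/2^{i-1}})$ rounds and $O(m\log^3n)$ messages. Only $S$ and two flags per vertex are carried to the next iteration. Summing over $i$ proves the claim.
\end{proof}

\subsection{Filtering Edges on the Way to the Root}

In this subsection the items are edges, with distinct keys, of a multigraph on the names $1,\dots,K$. An item that is not in the MSF of some set of items containing it can be discarded without changing the MSF of the multigraph.

\begin{Claim}\label{c:seg}
A path of at most $\ell$ cells, each knowing its position and holding $O(1)$ items, can mark the MSF of its items in $O(\ell)$ rounds with $O(\ell)$ messages per item.
\end{Claim}

\begin{proof}
Shift copies of all items along the path in both directions, so that each item can count its rank $\rho$. An item at position $p$ sends a copy toward the first cell at step $\rho+\ell-p$. The copies do not collide, and arrive in sorted order. Feed them into a renaming array on the same path, with each cell simulating $O(1)$ array cells. By Claim~\ref{c:array}, the array executes Kruskal's algorithm. Finally, shift the tags of the accepted items past all cells.
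\end{proof}

\begin{Claim}\label{c:climb}
Let $T$ hold $M$ items, at most four per vertex, and let $h\ge608K$. They can be reduced to at most $5h$ items, at most four per vertex, that include their MSF. This takes $O(d/h+\log(2+M/h))$ passes, each with $O(h)$ rounds and $O(n+Mh)$ messages.
\end{Claim}

\begin{proof}
A pass cuts $T$ into subtrees with at most $4h$ levels. In odd passes the roots of the subtrees are the vertices of depth $0\bmod4h$. In even passes they are the root of $T$ and the vertices of depth $2h\bmod 4h$.

Each subtree counts its items, builds a hub with parameter $h$, and moves the items to their proxies, which become their new homes. A subtree with $P\ge h$ items is \emph{heavy}. It also cuts the tour of its hub into stretches of $h$ cells, the last possibly shorter, and keeps only the MSF of each stretch, using Claim~\ref{c:seg}. Here an item at $v$ is held by $v^-$. The positions of cells in the tour are determined by preorder numbers, depths and subtree sizes, so Claim~\ref{c:tree}(1) provides them. The cost of a pass follows from Claims~\ref{c:hub} and~\ref{c:seg}.

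Give an item at depth $y$ in $T$ the potential $2^{y/h}$, and let $\Phi$ be the total potential. Items never move down. We make two observations.

First, a heavy subtree loses at least half of its potential. Its hub has at most $P+(P/h+1)4h\le9P$ vertices. So there are at most $18P/h+1\le19P/h$ stretches, and at most $19PK/h\le P/32$ items survive. Potentials within the subtree differ by a factor of at most $16$.

Second, call an item \emph{low} if it is at least $2h$ levels below the root of its subtree. In a subtree that is not heavy, each low item loses at least half of its potential. Indeed, the hub has at most $h$ vertices, so the item rises by at least $h$ levels.

Consider an odd pass and the even pass after it. Divide the items into three classes at the start of the odd pass.
\begin{itemize}
\item Items that are low or lie in heavy subtrees. Together they lose at least half of their potential in the odd pass.
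\item The remaining items of depth less than $2h$. They lie in one subtree, which is not heavy, so their total potential is at most $4h$.
\item All other items. They survive the odd pass, stay in the upper halves of their subtrees, and are low in the even pass. Let their total potential be $Y$ before the odd pass and $Y'$ after it. By the two observations, the even pass reduces $\Phi$ by at least $Y'/2$. Moreover, $(Y-Y')+Y'/2\ge Y/2$.
\end{itemize}
So the two passes reduce $\Phi$ by at least $(\Phi-4h)/2$. Initially $\Phi\le M2^{d/h}$. After $\lceil d/h+\log(2+M/h)\rceil$ pairs of passes we have $\Phi\le5h$. Every item has potential at least $1$, so at most $5h$ items remain.
\end{proof}

\subsection{Analysis of Complexity}

Let $\tau=d+\lceil\sqrt{n\log\log n}+\log^2n\rceil$. The algorithm has four steps, each taking $O(\tau)$ rounds.

\emph{Step 1.} Compute $S$ by Claim~\ref{c:girth}, with $g=\lceil\tau/\log^7n+\log n\rceil$.

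\emph{Step 2.} Run the setup of Section~\ref{s:names} on $H$, with $\nu=n$ and $k=\tau$. If there are no large fragments, we are done. Otherwise they receive distinct names in $\{1,\dots,K\}$, where $K=O(n/\tau)=O(\tau/\log\log n)$.

Make an item of each edge of $S$ whose endpoints have different names. The missing edges of the MSF of $H$ are exactly the MSF of these items. To count the items, let the large fragments have $s$ vertices in total. They have at least $s-K$ edges, all of which lie in $S$. By \eqref{e:moore}, the number of items is
\[
M\le K+\frac{n\log n}{2g}=O\Big(\frac{n\log^8n}{\tau}\Big).
\]

\emph{Step 3.} Apply Claim~\ref{c:climb} to copies of the items, with $h=608K+\lceil\tau/\log\log n\rceil$. Here $d/h=O(\log\log n)$ and $M/h=O(\log^8n)$. So there are $O(\log\log n)$ passes, of $O(\tau/\log\log n)$ rounds each.

Next build a hub in $T$ for the remaining items, with parameter $6h$, and move them to their proxies. This hub has at most $5h+1$ vertices. Apply Claim~\ref{c:seg} to its whole tour. The marked items, fewer than $K$ in number, are the missing edges.

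\emph{Step 4.} Build a hub with parameter $\tau$ for the original $M$ items, and send their keys to their proxies. Number the marked items, upcast their keys in separate slots, and broadcast these keys over the new hub. Each proxy tells the home of its item whether the key appeared. The homes record the selected edges in addition to their parent edges from Step 2.

Step 1 uses $O(m\log^4n)$ messages and Step 2 uses $O(m\log n)$. Steps 3 and 4 use $O(n\log\log n+M\tau)=O(n\log^8n)$. We have proved the following.

\begin{theorem}\label{t:fast}
The MST and MSF problems can be solved deterministically in $O(D+\sqrt{n\log\log n})$ rounds, with $O(m\log^4n+n\log^8n)$ messages and $O(\log n)$ bits per vertex.
\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{AHL} N. Alon, S. Hoory, N. Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.} 18, 2002.
\bibitem{AGPV} B. Awerbuch, O. Goldreich, D. Peleg, R. Vainish. A trade-off between information and communication in broadcast protocols. \emph{J. ACM} 37, 1990.
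\bibitem{BE} L. Barenboim, M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distrib. Comput.} 22, 2010.
\bibitem{BB} R. Ben Basat, K. Censor-Hillel, Y.-J. Chang, W. Han, D. Leitersdorf, G. Schwartzman. Bounded memory in distributed networks. \emph{SPAA}, 2025.
\bibitem{CV} R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform. Control} 70, 1986.
\bibitem{E06} M. Elkin. A faster distributed protocol for constructing a minimum spanning tree. \emph{J. Comput. Syst. Sci.} 72, 2006.
\bibitem{E17} M. Elkin. A simple deterministic distributed MST algorithm, with near-optimal time and message complexities. \emph{PODC}, 2017.
\bibitem{EG} M. Elkin, T. Goldenfeld. Time, message and memory-optimal distributed minimum spanning tree and partwise aggregation. arXiv:2603.12156, 2026.
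\bibitem{GHS} R. Gallager, P. Humblet, P. Spira. A distributed algorithm for minimum-weight spanning trees. \emph{ACM TOPLAS} 5, 1983.
\bibitem{GP} M. Ghaffari, J. Portmann. Improved network decompositions using small messages with applications on MIS, neighborhood covers, and beyond. arXiv:1908.03500, 2019.
\bibitem{GPS} A. Goldberg, S. Plotkin, G. Shannon. Parallel symmetry-breaking in sparse graphs. \emph{SIAM J. Discrete Math.} 1, 1988.
\bibitem{HHW} B. Haeupler, D. E. Hershkowitz, D. Wajc. Round- and message-optimal distributed graph algorithms. \emph{PODC}, 2018.
\bibitem{IKM} T. Izumi, N. Kitamura, T. Masuzawa. Beating quadratic time--message trade-off in distributed minimum spanning tree construction. arXiv:2608.30299, 2026.
\bibitem{KKM} A. Korman, S. Kutten, T. Masuzawa. Fast and compact self-stabilizing verification, computation, and fault detection of an MST. \emph{Distrib. Comput.} 28, 2015.
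\bibitem{KPPRT} S. Kutten, G. Pandurangan, D. Peleg, P. Robinson, A. Trehan. On the complexity of universal leader election. \emph{J. ACM} 62, 2015.
\bibitem{KP} S. Kutten, D. Peleg. Fast distributed construction of small $k$-dominating sets and applications. \emph{J. Algorithms} 28, 1998.
\bibitem{LMSV} S. Lattanzi, B. Moseley, S. Suri, S. Vassilvitskii. Filtering: a method for solving graph problems in MapReduce. \emph{SPAA}, 2011.
\bibitem{MPX} G. Miller, R. Peng, S. C. Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.
\bibitem{PRS} G. Pandurangan, P. Robinson, M. Scquizzato. A time- and message-optimal distributed algorithm for minimum spanning trees. \emph{STOC}, 2017.
\bibitem{PR} D. Peleg, V. Rubinovich. A near-tight lower bound on the time complexity of distributed MST construction. \emph{FOCS}, 1999.
\bibitem{REGH} V. Rozho\v{n}, M. Elkin, C. Grunau, B. Haeupler. Deterministic low-diameter decompositions for weighted graphs and distributed and parallel applications. arXiv:2204.08254, 2022.
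\bibitem{RG} V. Rozho\v{n}, M. Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. \emph{STOC}, 2020.
\bibitem{Sav} C. Savage. A systolic design for connectivity problems. \emph{IEEE Trans. Comput.} 33, 1984.
\bibitem{SWA} S. Schleimer, D. Wilkerson, A. Aiken. Winnowing: local algorithms for document fingerprinting. \emph{SIGMOD}, 2003.
\end{thebibliography}

\appendix

\section{Electing a Root with Logarithmic Memory}\label{a:le}

The time and message bounds below, and the idea of comparing candidates twice, are due to Kutten et al.\ \cite{KPPRT}. We give a version whose memory is easy to check.

\begin{Claim}
If all vertices start together, a leader can be elected in $O(D\log n)$ rounds, with $O(m\log n)$ messages and $O(\log n)$ bits per vertex.
\end{Claim}

\begin{proof}
Every vertex has a level, and ignores messages of lower levels. All vertices begin as \emph{candidates} of level $0$. On entering a level, a vertex discards its previous state. It announces to all neighbors its level and its candidate's identifier, marking the copy sent to its parent. A vertex that hears a higher level enters the highest one heard. It takes one sender of that level as its parent, and adopts that sender's candidate. Thus each candidate grows a tree.

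In a first convergecast, each vertex waits for the announcements of all its neighbors and the reports of all its children. The candidate learns the largest identifier $\mu$ announced in or next to its tree, and whether any identifier other than its own occurred. If none did, the tree spans $G$. The candidate is then the only one of its level, no higher level is ever entered, and it is the leader.

Otherwise $\mu$ is sent down the tree, each vertex forwarding it to all its neighbors. In a second convergecast, each vertex waits for these values from all its neighbors and for its children's reports. The candidate learns their maximum. If this is its own identifier, it is \emph{promoted} to a candidate of the next level. Only counters and running maxima are stored.

For a promoted candidate, both its own tree and an adjacent tree have $\mu$ equal to its identifier. Hence at most half of the candidates of a level are promoted. There are $O(\log n)$ levels, each costing $O(m)$ messages.

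Suppose that level $p$ is first entered at time $t$. As long as level $p+1$ is not entered, all vertices reach level $p$ by time $t+D$, in trees of depth at most $D$. The largest candidate is then promoted or elected within $O(D)$ further rounds. So each level adds $O(D)$ rounds.
\end{proof}

\section{Tightness of the Square-Root Term}\label{a:lb}

The following is the argument of Peleg and Rubinovich \cite{PR}, with a word in place of a bit on each path.

\begin{Claim}
Deterministic algorithms for MST and for PWA require $\Omega(\sqrt n)$ rounds on some graphs of diameter $O(n^{1/4})$, regardless of memory.
\end{Claim}

\begin{proof}
Take $q^2$ paths, each with one vertex in each of the columns $0,\dots,q^2$. Add a path $c_0,\dots,c_q$, called the highway. Place $c_j$ in column $jq$, and join it by spokes to all other vertices of that column. Then $n=\Theta(q^4)$ and $D=O(q)$.

Alice holds $x\in[q]^{q^2}$ and Bob holds $y\in[q]^{q^2}$. Path and highway edges have weight $1$. The first spoke of path $i$ has weight $2x_i$, its last spoke has weight $2y_i+1$, and its other spokes have weight $3q$. The first spoke is in the MST exactly when $x_i\le y_i$. We add one round to the algorithm so that both endpoints learn this. For PWA, let the paths and the highway be the parts, and sum the values $x_i$ and $-y_i$ placed at the two ends of path $i$.

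After round $t<q^2/2$, Alice knows the states in the columns below $q^2-t$, and Bob knows those in the columns above $t$. To simulate the next round, each needs at most one highway message, which the other can compute. So an algorithm with $t<q^2/2$ rounds decides whether $x_i\le y_i$ for all $i$ with $O(t\log n)$ bits of communication.

The pairs $(x,x)$ form a fooling set of size $q^{q^2}$ for this problem. Hence $t\log n=\Omega(q^2\log q)$, and $t=\Omega(q^2)=\Omega(\sqrt n)$.
\end{proof}

\end{document}
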